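\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bg}{\mathbf g}
\newcommand{\Hd}{\dot H^1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Scattering at and above the threshold for NLS$_a$]{Scattering at and above the
threshold for the energy-critical NLS with a repulsive inverse-square potential in all
dimensions}
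\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing energy-critical Schr\"odinger equation with potential $a/|x|^2$,
$a>0$, for non-radial data in $\dot H^1(\R^d)$. For $d=4,5,6$, Ma, Song, Yang and Zhang
proved scattering at the energy of the free ground state $W$ when the kinetic energy is
below that of $W$. We prove this for every $d\ge3$, and also for energies exceeding that
of $W$ by an amount that depends only on $\||x|^{-1}u_0\|_2$. Slightly above the
threshold, we show that every solution scatters, is trapped near the orbit of $W$, or
exceeds the kinetic energy of $W$ by a fixed amount. Trapped solutions exist arbitrarily
close to the threshold but not on it, so the threshold is optimal. Finally, threshold
solutions with supercritical kinetic energy and finite variance blow up in finite time.
\end{abstract}

\maketitle

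\section{Introduction}

Let $d\ge3$ and $a>0$. We consider the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS$_a$}
(i\partial_t-\cL_a)u=-|u|^{\frac4{d-2}}u,\qquad u(0)=u_0\in\Hd(\R^d),\qquad
\cL_a=-\Delta+\frac a{|x|^2},
\end{equation}
together with the free equation (NLS$_0$). For $b\in\{0,a\}$ and $2^*=\frac{2d}{d-2}$, put
\[
K_b(f)=\int|\nabla f|^2+\frac{b|f|^2}{|x|^2}\,dx,\qquad P(f)=\int|f|^{2^*}dx,\qquad
E_b(f)=\frac{K_b(f)}2-\frac{P(f)}{2^*}.
\]
By Hardy's inequality the kinetic energy $K_b(f)$ is comparable to $\|f\|_{\Hd}^2$. The
energy $E_b$ is conserved by (NLS$_b$), and is invariant under its scaling symmetry.

\begin{definition}
Let $S(I)=L^{\frac{2(d+2)}{d-2}}_{t,x}(I\times\R^d)$. A \emph{solution} is a function
that belongs to $C(I;\Hd)\cap S(I)$ for every compact interval $I$ in its lifespan and
obeys the Duhamel formula. The maximal lifespan is denoted by $(T_-,T_+)$. We say that $u$
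\emph{scatters forward} if $\|u\|_{S([0,T_+))}<\infty$; then $T_+=\infty$ and
$e^{it\cL_b}u(t)$ converges in $\Hd$ as $t\to\infty$. Backward scattering is defined in
the same way.
\end{definition}

The free equation has the ground state $W=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$. Let
$\cW$ be its orbit under phase rotations, scalings and translations, and let
\[
K_W=K_0(W)=P(W),\qquad E_W=E_0(W)=K_W/d.
\]
The sharp Sobolev inequality of Aubin and Talenti reads
\begin{equation}\label{Sob}
P(f)\le K_W\big(K_0(f)/K_W\big)^{\frac d{d-2}},
\end{equation}
with equality exactly for the multiples of elements of $\cW$. The constant is the same
with $K_a$ in place of $K_0$, but it is then not attained.

We recall what is known, starting with the free equation.

\begin{theorem}\label{free}
Let $d\ge3$, and let $v$ solve {\rm(NLS$_0$)} with $E_0(v(0))\le E_W$ and
$K_0(v(0))\le K_W$. Then either $v(0)\in\cW$, or $v$ scatters in at least one time
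direction.
\end{theorem}

For $E_0<E_W$ this is due to Kenig and Merle \cite{KM} for radial data, and to Killip and
Visan \cite{KV} ($d\ge5$), Dodson \cite{Do} ($d=4$) and Su and Zhao \cite{SZ3} ($d=3$) in
general. For $E_0=E_W$ it is part of the classification begun by Duyckaerts and Merle
\cite{DM} (see also \cite{LZ,CFR}) and extended to non-radial data in \cite{SZ5}
($d\ge5$), \cite{MMMZ} ($d=4$) and \cite{CW} ($d=3$). We note that \cite{SZ3,MMMZ,CW} are
recent preprints.

For $a>0$, scattering when $E_a<E_W$ and $K_a<K_W$ was proved in \cite{Y20,Y21,YZ} for
$d=4,5,6$, and for radial data when $d=3$; see \cite{HI} for related radial results. The
threshold was reached by Ma, Song, Yang and Zhang.

\begin{theorem}[\cite{MSYZ}]\label{old}
Let $a>0$ and $d\in\{4,5,6\}$. If $E_a(u_0)=E_W$ and $K_a(u_0)<K_W$, then the solution
of \eqref{NLS} is global and scatters in both time directions.
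\end{theorem}

To state our results we introduce
\[
\delta(f)=K_a(f)-K_W,\qquad \kappa(f)=\sqrt a\,\big\||x|^{-1}f\big\|_2,\qquad
\rho(f)=\inf_{g\in\cW}\|f-g\|_{\Hd},
\]
and $D(f)=\rho(f)+\kappa(f)$. All constants may depend on $d$ and $a$. The main theorem
removes the restriction on the dimension from Theorem~\ref{old}, passes the threshold, and
gives a uniform bound.

\begin{theorem}[Scattering at and above the threshold]\label{main}
Let $d\ge3$ and $a>0$. For every $\kappa_0>0$ there are $\eps>0$ and $L<\infty$ such
that, whenever
\[
E_a(u_0)\le E_W+\eps^2,\qquad K_a(u_0)\le K_W,\qquad \kappa(u_0)\ge\kappa_0,
\]
the solution of \eqref{NLS} is global and $\|u\|_{S(\R)}\le L$. In particular, every
solution with $E_a(u_0)\le E_W$ and $K_a(u_0)\le K_W$ scatters in both time directions.
\end{theorem}

Without the lower bound on $\kappa(u_0)$, we have the following description.

\begin{theorem}[Dynamics above the threshold]\label{above}
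Let $d\ge3$ and $a>0$. There are $\eps_*,\delta_*,C_*>0$ such that the following holds
for $0\le\eps\le\eps_*$ and every solution of \eqref{NLS} with $E_a(u)\le E_W+\eps^2$.
\begin{enumerate}
\item[\rm(i)] If $\delta(u(t_0))\le-C_*\eps$ for some $t_0$, then $u$ scatters in at
least one time direction.
\item[\rm(ii)] Exactly one of the following occurs:
\begin{enumerate}
\item[\rm(S)] $u$ scatters forward;
\item[\rm(T)] $u$ is trapped: $D(u(t))\le C_*\eps$ for all $t$ close to $T_+$;
\item[\rm(U)] $\limsup_{t\to T_+}\delta(u(t))\ge\delta_*$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $\eps=0$ alternative (T) is impossible, because $\cW$ does not contain $0$ and
$\kappa(f)>0$ for $f\ne0$. The next theorem shows that trapping does occur just above the
threshold. Hence $\eps$ in Theorem~\ref{main} cannot be independent of $\kappa_0$, and
$E_W$ is the largest energy up to which $K_a(u_0)<K_W$ implies scattering.

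\begin{theorem}[Sharpness]\label{sharp}
Let $d\ge3$ and $a>0$. For every small $\eps>0$ there is $u_0$ with $K_a(u_0)<K_W$ and
$E_W<E_a(u_0)\le E_W+\eps^2$ whose solution satisfies $D(u(t))\le\eps$ on $[0,T_+)$. This
solution does not scatter forward.
\end{theorem}

Threshold solutions with $K_a>K_W$ were left open in \cite{MSYZ}. We settle this case for
data of finite variance.

\begin{theorem}[Supercritical kinetic energy]\label{upper}
Let $d\ge3$, $a>0$, $E_a(u_0)\le E_W$ and $K_a(u_0)>K_W$. Then {\rm(U)} holds in both time
directions. If also $|x|u_0\in L^2$, then $T_-$ and $T_+$ are finite.
\end{theorem}

For $a=0$ and $d\ge7$ there is an exceptional threshold solution of finite variance
\cite{MMYZZ}; the potential removes it. We expect finite-time blow-up in
Theorem~\ref{upper} without the variance assumption, but we do not prove this, and we do
not describe the solutions in (U) further.

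We follow the concentration-compactness scheme of \cite{KM}, with two changes. First, we
use no stability theory, which is delicate for $d\ge7$ because the derivative of the
nonlinearity is only H\"older continuous. Instead we subdivide the time interval as
Bourgain does \cite{Bo}, find a bubble on each piece, and take weak limits of the
solutions themselves, in the spirit of \cite{BG}. A counting argument shows that one
limit has large scattering norm. No earlier scattering theorem for $a>0$ is used.

Second, near $\cW$ we prove a convexity estimate for $\delta(u(t))$ that holds for both
signs of $\delta$ and above the threshold. It rests on the localized virial argument of
\cite{DM}, centered at the soliton as in \cite{MSYZ}; see also \cite{DLR,MMZ}. A bound on
$\partial_tu$ in $\dot H^{-1}$ replaces the modulation equations. Theorem~\ref{above} is
modeled on the one-pass theorems of Nakanishi and Schlag \cite{NS} and, for the radial
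free equation in $\R^3$, of Nakanishi and Roy \cite{NR}.

Section~\ref{S:pre} contains preliminaries, and Section~\ref{S:comp} the compactness
argument. Section~\ref{S:near} treats solutions near $\cW$. In Section~\ref{S:rig} we
exclude non-scattering solutions at the threshold. The four theorems are proved in
Section~\ref{S:proof}.

\section{Preliminaries}\label{S:pre}

\textbf{Notation.} Put $p=\frac{d+2}{d-2}$, $q=2p$ and $F(z)=|z|^{p-1}z$, so that
$S(I)=L^q_{t,x}$. Put $r=\frac{2d(d+2)}{d^2+4}<d$ and $m=\frac{2(d+2)}d$. Inner products
are real, and $\|f\|_{\Hd}=\|\nabla f\|_2$. We write
\[
\bg_{\lambda,y}f=\lambda^{-\frac{d-2}2}f\big(\tfrac{x-y}\lambda\big),\qquad
S^0=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad N^0=L^2_tL^{\frac{2d}{d+2}}_x,
\]
and abbreviate $\delta(u(t))$ to $\delta(t)$.

For $b\in\{0,a\}$ we use the following linear estimates:
\begin{gather}
\|u\|_{S^0}\lesssim\|u(t_0)\|_2+\|(i\partial_t-\cL_b)u\|_{N^0+L^{m'}_{t,x}},\label{Str}\\
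\big\||x|^{-1}e^{-it\cL_a}f\big\|_{L^2_{t,x}}\lesssim\|f\|_2,\label{Kato}\\
\|\cL_b^{1/2}f\|_s\sim\|\nabla f\|_s\qquad(1<s<d).\label{equiv}
\end{gather}
See \cite{BPST,BM} for the first two and \cite{KMVZZ1} for the third. By H\"older's
inequality,
\begin{equation}\label{nonlin}
\begin{gathered}
\|\nabla F(u)\|_{N^0}\lesssim\|u\|_S^{p-1}\|\nabla u\|_{L^q_tL^r_x},\\
\|F(u)-F(v)\|_{L^{m'}_{t,x}}\lesssim(\|u\|_S+\|v\|_S)^{p-1}\|u-v\|_{L^m_{t,x}}.
\end{gathered}
\end{equation}

\begin{lemma}[Local theory]\label{local}
Let $b\in\{0,a\}$. Every $u_0\in\Hd$ generates a unique maximal solution of
{\rm(NLS$_b$)}, and its energy is conserved. Uniqueness holds among weakly continuous
distributional solutions in $L^\infty_t\Hd\cap S$. Moreover:
\begin{enumerate}
\item[\rm(i)] $\|\cL_b^{1/2}u\|_{S^0(I)}+\|\cL_b^{1/2}F(u)\|_{N^0(I)}\le
C(\|u\|_{S(I)})\|u(t_0)\|_{\Hd}$ for $t_0\in I$, and
$\|u\|_{S(\R)}\lesssim\|u_0\|_{\Hd}$ for small data.
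\item[\rm(ii)] There is $\eta_0>0$ such that the existence time is bounded below on the
$\eta_0$-neighborhood of any compact subset of $\Hd$.
\item[\rm(iii)] If $u_n(0)\to u(0)$ in $\Hd$, then $u_n\to u$ in $C(I;\Hd)$ for every
compact $I$ in the lifespan of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the argument of Cazenave and Weissler \cite{CaW}; we indicate why it applies in
every dimension. On a bounded interval we have $F(u)\in N^0$ whenever
$u\in L^\infty_t\Hd$, so the Duhamel term lies in $L^m_{t,x}$. If
$\|\nabla e^{-it\cL_b}u_0\|_{L^q_tL^r_x}$ is small, then \eqref{Str}, \eqref{equiv} and
\eqref{nonlin} show that the Duhamel map preserves a small ball in the norm
$\|\nabla u\|_{L^q_tL^r_x}$ and contracts the $L^m_{t,x}$ distance. This gives existence,
uniqueness and (ii). The same estimates give (i) after a subdivision of $I$, and they
justify the usual proof of energy conservation.

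It suffices to prove (iii) on a short interval. By Rellich's theorem and uniqueness,
$u_n\to u$ locally in measure. Also
\[
\|\nabla(F(u_n)-F(u))\|_{N^0}\lesssim\|u_n\|_S^{p-1}\|\nabla(u_n-u)\|_{L^q_tL^r_x}
+\|(F'(u_n)-F'(u))\nabla u\|_{N^0}.
\]
The first term is absorbed in the Strichartz estimate. The second tends to zero, as one
sees by approximating $\nabla u$ by bounded functions of compact support.
\end{proof}

For $E\le E_W$ let $\cA_b(E)=\{f:E_b(f)\le E,\ K_b(f)\le K_W\}$. We have
\begin{equation}\label{KP}
K_b-P=\tfrac2{d-2}(dE_b-K_b),
\end{equation}
and \eqref{Sob} shows that
\begin{equation}\label{coer}
K_b\le K_W\quad\Longrightarrow\quad
K_b-P\ge K_b\big(1-(K_b/K_W)^{\frac2{d-2}}\big)\ge0,\qquad E_b\ge K_b/d.
\end{equation}
If $E_b(f)\le E_W$ and $K_b(f)=K_W$, then $P(f)\ge K_W$, which forces $b=0$ and
$f\in\cW$. Hence $\cA_b(E)$ is invariant under (NLS$_b$), and $\delta(t)$ never vanishes
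along a solution of \eqref{NLS} with $E_a\le E_W$.

Next we recall the localized virial identity (see \cite{DM,KMVZZ2,MSYZ}). Fix a real
$\chi\in C_c^\infty(\{|x|<2\})$ equal to $|x|^2/2$ for $|x|\le1$. Put
$\chi_R=R^2\chi(\cdot/R)$ and $Z_R(f)=\im\int\bar f\,\nabla\chi_R\cdot\nabla f$. Let $u$
solve the equation with potential $V=b|x+y|^{-2}$, where $y=0$ or $|y|\ge4R$. Then
\begin{equation}\label{virial}
\frac d{dt}Z_R(u)=2\big(K_0(u)-P(u)\big)+A_R(u)-\int\nabla\chi_R\cdot\nabla V\,|u|^2,
\end{equation}
where
\[
A_R(f)=\int2(\nabla^2\chi_R-I)\nabla f\cdot\nabla\bar f-\tfrac12\Delta^2\chi_R|f|^2
-\tfrac2d(\Delta\chi_R-d)|f|^{2^*}.
\]
Set $\|f\|_{>R}=\||\nabla f|+|x|^{-1}|f|\|_{L^2(|x|>R)}+\|f\|_{L^{2^*}(|x|>R)}$. On
bounded subsets of $\Hd$,
\begin{equation}\label{ZA}
\begin{gathered}
|Z_R(f)-Z_R(g)|\lesssim R^2\|f-g\|_{\Hd},\\
|A_R(f)-A_R(g)|\lesssim(\|f\|_{>R}+\|g\|_{>R})\|f-g\|_{\Hd}.
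\end{gathered}
\end{equation}
Both $Z_R$ and $A_R$ vanish on $\cW$; for $A_R$, apply \eqref{virial} with $b=0$ to a
stationary solution.

The last lemma says that a distant potential is negligible. Statements of this kind go
back to \cite{KMVZZ2}.

\begin{lemma}\label{far}
Let $|y_n|\to\infty$, $V_n=a|x+y_n|^{-2}$ and $\cL^n=-\Delta+V_n$.
\begin{enumerate}
\item[\rm(i)] For $\phi\in L^2$,
$\|(e^{-it\cL^n}-e^{it\Delta})\phi\|_{S^0(\R)}\to0$.
\item[\rm(ii)] For $\phi\in\Hd$,
$\sup_t\big(\|(e^{-it\cL^n}-e^{it\Delta})\phi\|_{\Hd}
+\|V_n^{1/2}e^{-it\cL^n}\phi\|_2\big)\to0$.
\item[\rm(iii)] For $\psi\in C_c^\infty$, $(\cL^n)^{1/2}\psi\to|\nabla|\psi$ in $L^2$.
\item[\rm(iv)] For $\phi\in\Hd$ and $b\in\{0,a\}$,
$\|e^{it\cL_b}\phi\|_{2^*}+\kappa(e^{it\cL_a}\phi)\to0$ as $|t|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By density we may take $\phi$ Schwartz. Put $z=e^{it\Delta}\phi$ and
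$z_n=e^{-it\cL^n}\phi$. By \eqref{Str}, $\|z_n-z\|_{S^0}\lesssim\|V_nz\|_{N^0}$. We have
$|x|^{-2}\in L^{s_1}+L^{s_2}$ with $s_1<\frac d2<s_2$ as close to $\frac d2$ as we wish.
So the dispersive estimate gives $\|V_nz(t)\|_{2d/(d+2)}\lesssim(1+|t|)^{-3/4}$. This
norm tends to zero for each $t$, and (i) follows by dominated convergence.

Part (ii) follows from (i) and the identity
\[
\|\nabla(z_n-z)\|_2^2+\|V_n^{1/2}z_n\|_2^2=\|V_n^{1/2}\phi\|_2^2
+2\la z_n-z,\Delta z\ra_{L^2}.
\]
By (i), $\cL^n\to-\Delta$ in the strong resolvent sense. Writing
$(\cL^n)^{1/2}\psi=(\cL^n)^{1/2}(1+\cL^n)^{-1}(1+\cL^n)\psi$ gives (iii). The two
quantities in (iv) are uniformly continuous in $t$, and they are square integrable by
\eqref{Str} and \eqref{Kato}.
\end{proof}

\section{Compactness of non-scattering solutions}\label{S:comp}

In this section $b\in\{0,a\}$ is fixed, and we pass to subsequences freely.

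A \emph{frame} is a sequence $(t_n,x_n,\lambda_n)$ in $\R\times\R^d\times(0,\infty)$. Two
frames are \emph{equivalent} if
\[
\Big|\log\frac{\lambda_n}{\lambda_n'}\Big|+\frac{|x_n-x_n'|}{\lambda_n}
+\frac{|t_n-t_n'|}{\lambda_n^2}
\]
is bounded, and \emph{orthogonal} if it tends to infinity. Along a subsequence, every
frame is equivalent to a \emph{normalized} one. This means that either $t_n\equiv0$ or
$s_n:=t_n/\lambda_n^2\to\pm\infty$, and that either $x_n\equiv0$ (a \emph{centered}
frame) or $|x_n|/\lambda_n\to\infty$ (an \emph{escaping} frame). For a normalized frame
put
\[
\bg_n=\bg_{\lambda_n,x_n},\qquad \cL^n=-\Delta+\frac b{|x+x_n/\lambda_n|^2},\qquad
G_n=e^{it_n\cL_b}\bg_n=\bg_ne^{is_n\cL^n}.
\]
Let $c=b$ if the frame is centered and $c=0$ if it is escaping. We call (NLS$_c$) the
\emph{limit equation}. We denote the quadratic forms of $\cL^n$, $\cL_b$, $\cL_c$ by
$\la\cdot,\cdot\ra_n$, $\la\cdot,\cdot\ra_b$, $\la\cdot,\cdot\ra_c$. By Hardy's
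inequality and Lemma~\ref{far}(ii),
\begin{equation}\label{forms}
h_n\rightharpoonup h,\quad k_n\to k\quad\text{in }\Hd\qquad\Longrightarrow\qquad
\la h_n,k_n\ra_n\to\la h,k\ra_c.
\end{equation}
The \emph{profile} of a bounded sequence $f_n\in\Hd$ is the weak limit $\phi$ of
$G_n^{-1}f_n$. Its energy $\cE$ is $E_c(\phi)$ if $t_n\equiv0$, and $\frac12K_c(\phi)$
otherwise.

\begin{lemma}[Decoupling]\label{dec}
With $w_n=f_n-G_n\phi$,
\[
K_b(f_n)=K_c(\phi)+K_b(w_n)+o(1),\qquad E_b(f_n)=\cE+E_b(w_n)+o(1).
\]
In any orthogonal frame, $w_n$ and $f_n$ have the same profile. Profiles $\phi^j$ in
pairwise orthogonal frames satisfy $\sum_jK_{c_j}(\phi^j)\le\liminf K_b(f_n)$.
\end{lemma}

\begin{proof}
We have $\la f_n,G_n\psi\ra_b=\la G_n^{-1}f_n,\psi\ra_n$, so \eqref{forms} gives the first
identity. For the second, use the Brezis--Lieb lemma if $t_n\equiv0$. Otherwise
$\|G_n\phi\|_{2^*}\to0$ by Lemma~\ref{far}(ii) and (iv).

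The remaining claims follow once we know that $\la G_n\psi,G_n'\phi\ra_b\to0$ for
orthogonal frames and all $\phi,\psi$. This statement is symmetric in the two frames, and
by \eqref{forms} it is equivalent to $G_n^{-1}G_n'\phi\rightharpoonup0$. So we may assume
that $\lambda_n'/\lambda_n$ is bounded and that $\phi\in C_c^\infty$. Write
\[
G_n^{-1}G_n'\phi=\bg_n^{-1}\bg_n'h_n,\qquad h_n=e^{i\sigma_n\cL'^{\,n}}\phi,\qquad
\sigma_n=(t_n'-t_n)/\lambda_n'^{\,2}.
\]
If $\lambda_n'/\lambda_n\to0$, this tends to zero in $L^2$. If the scales are comparable
and $|\sigma_n|\to\infty$, it tends to zero in $L^{2^*}$. In the remaining case $h_n$ is
precompact in $\Hd$, by Lemma~\ref{far}(ii), and it is translated to infinity.
\end{proof}

Now let $u_n$ be solutions of (NLS$_b$) on $[0,T_n]$, bounded in $L^\infty_t\Hd$ and in
$S$. For a frame with $t_n\in[0,T_n]$, put $v_n(t)=\bg_n^{-1}u_n(t_n+\lambda_n^2t)$. By
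the equation, $\partial_tv_n$ is bounded in $L^\infty_t\dot H^{-1}$. So along a
subsequence $v_n(t)\rightharpoonup v(t)$ for all $t$ in the limit $J$ of the rescaled
intervals. We call $v$ the \emph{limit of $u_n$ in the frame}. Limits in equivalent frames
differ by a scaling and a space-time translation, so they have the same $S$-norm.

\begin{lemma}\label{limit}
Suppose that the frame is normalized and that $J$ is not a point. Let $\phi$ be the
profile of $u_n(0)$. Then $v$ is a solution of the limit equation, with energy $\cE$. If
$t_n\equiv0$, then $v(0)=\phi$. Otherwise $e^{it\cL_c}v(t)\to\phi$ in $\Hd$ as
$t\to-\infty$.
\end{lemma}

\begin{proof}
By Rellich's theorem $F(v_n)\to F(v)$ in $L^1_{\rm loc}$. So $v\in L^\infty_t\Hd\cap S(J)$
solves (NLS$_c$) in distributions, and it is a solution by Lemma~\ref{local}. The case
$t_n\equiv0$ is now clear.

Suppose that $s_n\to\infty$. The Duhamel formula reads
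\[
e^{it\cL^n}v_n(t)-G_n^{-1}u_n(0)=i\int_{-s_n}^te^{is\cL^n}F(v_n(s))\,ds.
\]
Pair this with $\psi\in C_c^\infty$ in the form $\la\cdot,\cdot\ra_n$. By \eqref{forms}
and Lemma~\ref{far}(ii), the left side converges to
$\la e^{it\cL_c}v(t)-\phi,\psi\ra_c$. The right side is at most
\[
\|(\cL^n)^{1/2}F(v_n)\|_{N^0}\,
\|e^{-is\cL^n}(\cL^n)^{1/2}\psi\|_{L^2_s((-\infty,t];L^{2^*})}.
\]
The first factor is bounded by Lemma~\ref{local}(i). By Lemma~\ref{far}(i) and (iii), the
second converges to $\|e^{-is\cL_c}\cL_c^{1/2}\psi\|_{L^2_s((-\infty,t];L^{2^*})}$, which
tends to zero as $t\to-\infty$. Since $v\in S(J)$, the function $e^{it\cL_c}v(t)$ has a
strong limit at $-\infty$, and this limit must be $\phi$. By Lemma~\ref{far}(iv) the
energy of $v$ is $\frac12K_c(\phi)$.
\end{proof}

The next lemma takes the place of the nonlinear profile decomposition.

\begin{lemma}\label{count}
For every $A$ there is $c_A>0$ with the following property. Let $N\in\mathbb N$, and let
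$u_n$ be solutions on $[0,T_n]$ with $\|u_n\|_{L^\infty_t\Hd}\le A$ and
$\|u_n\|_{S([0,T_n])}^q=N$. Then, along a subsequence, there is a normalized frame with
$t_n\in[0,T_n]$ in which the limit $v$ satisfies $\|v\|_{S(J)}^q\ge c_AN$.
\end{lemma}

\begin{proof}
The constants in this proof depend on $A$ but not on $N$. We write $\Pi$ for the standard
Littlewood--Paley projections. Split $[0,T_n]$ into $N$ intervals, on each of which the
$S$-norm of $u_n$ equals $1$, and let $I$ be one of them.

Bernstein's inequality gives $\|\Pi_{\le M}u_n\|_{S(I)}\lesssim(M^2|I|)^{1/q}$. So
$h=\Pi_{>M}u_n$ satisfies $\|h\|_{S(I)}\ge\frac12$ for some dyadic $M\sim|I|^{-1/2}$.
Take $q_1<q$ close to $q$, and define $m_1$ by $\frac2{q_1}+\frac d{m_1}=\frac{d-2}2$. By
Lemma~\ref{local}(i), \eqref{equiv} and Sobolev embedding,
$\|h\|_{L^{q_1}_tL^{m_1}_x}\lesssim1$. The space $S(I)$ lies between $L^{q_1}_tL^{m_1}_x$
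and $L^\infty_tL^{2^*}_x$, so $\|h(t)\|_{2^*}\gtrsim1$ for some $t\in I$. The refined
Sobolev inequality \cite{GMO},
\[
\|h\|_{2^*}\lesssim\|\nabla h\|_2^{1-\frac2d}
\Big(\sup_\nu\nu^{-\frac{d-2}2}\|\Pi_\nu h\|_\infty\Big)^{\frac2d},
\]
now provides $\nu\gtrsim|I|^{-1/2}$ and $x$ with
$|\Pi_\nu u_n(t,x)|\gtrsim\nu^{(d-2)/2}$. Since $\|\partial_tu_n\|_{\dot H^{-1}}\lesssim1$,
this bound persists on a subinterval of $I$ of length comparable to $\nu^{-2}$. Hence the
limit of $u_n|_I$ in the frame $(t,x,\nu^{-1})$ has $S$-norm at least some $c_1>0$.

We have found $N$ frames. Along a subsequence any two of them are equivalent or
orthogonal. Choose a normalized frame with $t_n\in[0,T_n]$ in each equivalence class. The
intervals do not overlap, so a class with $k$ members has a limit with
$\|v\|_S^q\ge kc_1^q$. By Lemma~\ref{limit} and the small data theory, the profile of
$u_n(0)$ in each class has norm $\gtrsim1$. By Lemma~\ref{dec} there are $O(1)$ classes,
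so one of them has $k\gtrsim N$.
\end{proof}

Let $\Lambda(E)$ be the supremum of $\|u\|_{S((T_-,T_+))}$ over both values of $b$ and all
solutions of (NLS$_b$) with data in $\cA_b(E)$. Put
\[
E_*=\sup\{E\le E_W:\Lambda(E)<\infty\}.
\]
By \eqref{coer} and the small data theory, $0<E_*\le E_W$.

\begin{proposition}[Compactness]\label{PS}
Let $u_n$ be solutions of {\rm(NLS$_b$)} on $[0,T_n]$, bounded in $L^\infty_t\Hd$, with
\[
\limsup E_b(u_n)\le E_*,\qquad\limsup K_b(u_n(0))\le K_W,\qquad
\|u_n\|_{S([0,T_n])}\to\infty.
\]
Then, along a subsequence, $u_n(0)-G_n\phi\to0$ in $\Hd$ for some $\phi\ne0$ and some
normalized frame with $t_n\ge0$. Moreover:
\begin{enumerate}
\item[\rm(i)] If $t_n\equiv0$, then $\phi\in\cA_c(E_*)$, and the solution $v$ of the limit
equation with $v(0)=\phi$ does not scatter forward.
\item[\rm(ii)] If the hypotheses also hold on intervals $[-T_n',0]$, then $t_n\equiv0$ and
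$v$ scatters in neither direction.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $N$, apply Lemma~\ref{count} on the initial interval on which $\|u_n\|_S^q=N$.
After a diagonal extraction we have frames $\gamma^N$, any two of them equivalent or
orthogonal. Let $\phi^N$, $\cE^N$, $w_n^N$ and $v^N$ be the associated profiles, energies,
remainders and limits. Then $\|v^N\|_S^q\gtrsim N$.

By Lemma~\ref{dec}, $K_c(\phi^N)\le K_W$ and $\limsup K_b(w_n^N)\le K_W$. So \eqref{coer}
and the decoupling of energy give
\begin{equation}\label{rem}
\cE^N+\tfrac1d\limsup_nK_b(w_n^N)\le E_*.
\end{equation}
We claim that $v^N$ takes values in $\cA_c(\cE^N)$. This is clear if $t_n\equiv0$.
Otherwise $K_c(v^N(t))\to2\cE^N<K_W$ as $t\to-\infty$, and the claim follows by
invariance. Hence $\Lambda(\cE^N)^q\gtrsim N$, and so $\cE^N\to E_*$.

If $\gamma^N$ and $\gamma^{N'}$ are orthogonal, then $\phi^{N'}$ is a profile of $w_n^N$,
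and \eqref{rem} gives
\[
2\cE^{N'}\le K_{c'}(\phi^{N'})\le d(E_*-\cE^N).
\]
This fails when $N,N'\ge N_0$ with $N_0$ large. So all the frames $\gamma^N$ with
$N\ge N_0$ are equivalent, and we may replace each of them by $\gamma^{N_0}$. Then
$\phi^N=\phi$, $\cE^N=\cE$ and $w_n^N=w_n$ do not depend on $N$. Therefore $\cE=E_*$, and
$w_n\to0$ by \eqref{rem}. If $t_n\equiv0$, every $v^N$ is a restriction of $v$ to
nonnegative times, which proves (i).

In case (ii), time reversal gives a frame with $t_n'\le0$ in which $u_n(0)$ has a nonzero
profile. By Lemma~\ref{dec} this frame is equivalent to the first. Hence
$t_n/\lambda_n^2$ and $t_n'/\lambda_n^2$ are bounded, so $t_n\equiv t_n'\equiv0$. Now
apply (i) in both directions.
\end{proof}

\section{Analysis near the ground state manifold}\label{S:near}

Put $W_1=\frac{d-2}2W+x\cdot\nabla W$. We have
$E_0(W+v)=E_W+Q(v)+o(\|v\|_{\Hd}^2)$, where
\[
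Q(v)=\frac12\int|\nabla v|^2-W^{p-1}\big(p(\re v)^2+(\im v)^2\big).
\]
The problem $-\Delta h=\mu W^{p-1}h$ in $\Hd$ has discrete spectrum. Its first eigenvalue
is $1$, with eigenfunction $W$. The next is $p$, with eigenspace spanned by $W_1$ and the
$\partial_jW$; see \cite{Rey,BE}. Hence $Q(W)<0$, the kernel of $Q$ is the tangent space
$\mathcal T=\operatorname{span}_\R\{iW,W_1,\partial_jW\}$ of $\cW$, and
\begin{equation}\label{Qcoer}
Q(\beta W+h)=\beta^2Q(W)+Q(h),\qquad Q(h)\gtrsim\|h\|_{\Hd}^2\qquad
(\beta\in\R,\ h\perp_{\Hd}W,\mathcal T).
\end{equation}

If $\rho(f)$ is small, then $f$ has a nearest point in $\cW$, because elements of $\cW$
tend weakly to zero when their parameters diverge. The nearest points are the maximizers
in
\[
\alpha(f)=\max_{g\in\cW}\la f,g\ra_{\Hd}-K_W.
\]
Expanding $\rho(f)^2$ gives
\begin{equation}\label{alpha}
\delta(f)=2\alpha(f)+\rho(f)^2+\kappa(f)^2.
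\end{equation}

\begin{lemma}\label{var}
There is $\delta_0>0$ such that $D(f)\lesssim|\delta(f)|+\eps$ whenever
$E_a(f)\le E_W+\eps^2$ and $|\delta(f)|+\eps\le\delta_0$.
\end{lemma}

\begin{proof}
As $\delta_0\to0$, \eqref{KP} gives $P(f)\ge K_W-o(1)$, so $K_0(f)\ge K_W-o(1)$ by
\eqref{Sob}. Thus $\kappa(f)=o(1)$, and $\rho(f)=o(1)$ by the compactness of optimizing
sequences for \eqref{Sob} \cite{Li}.

Apply to $f$ the symmetry of $E_0$ that takes a nearest point to $W$. The result is
$W+\beta W+h$, with $h\perp W,\mathcal T$ and $\beta K_W=\alpha(f)$. Since
$E_a=E_0+\frac12\kappa^2$, \eqref{Qcoer} gives
$\|h\|_{\Hd}^2+\kappa^2\lesssim\eps^2+\beta^2$. By \eqref{alpha},
\[
D\lesssim\eps+|\alpha|\lesssim\eps+|\delta|+D^2,
\]
and the last term is absorbed.
\end{proof}

\begin{proposition}\label{near}
There are $\delta_1>0$ and $C_1\ge1$ with the following property. Let $\eps\ge0$, let $u$
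solve \eqref{NLS} with $E_a(u)\le E_W+\eps^2$, and suppose that
\[
\eps\le|\delta(t)|\le\delta_1\quad\text{on an interval }I\subset(T_-,T_+).
\]
Let $t_0\in I$, and let $e^{i\theta}\bg_{\lambda,y}W$ be a nearest point to $u(t_0)$. Then
for $s\le\tau\le t$ in $I$:
\begin{enumerate}
\item[\rm(a)] $|\delta(\tau)|+\lambda^{-2}\int_s^t|\delta|\le
C_1(|\delta(s)|+|\delta(t)|)$;
\item[\rm(b)] $|\delta(t)|\le C_1|\delta(s)|\exp\big(C_1\|u\|_{S([s,t])}^q\big)$;
\item[\rm(c)] $|\delta(t)|\ge C_1^{-1}(1+|y|/\lambda)^{-1}$;
\item[\rm(d)] $T_-<\inf I$ and $\sup I<T_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a scaling, a phase rotation and a translation, the nearest point is $W$,
$\lambda=1$, and the potential is $V=a|x+y|^{-2}$; now $\kappa(u)=\|V^{1/2}u\|_2$. The
function $\delta$ has constant sign on $I$, also when $\eps=0$. By Lemma~\ref{var},
$D(u(t))\lesssim|\delta(t)|$ on $I$. Let $g(t)$ be a nearest point to $u(t)$. Since
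$i\partial_tu=-\Delta(u-g)-(F(u)-F(g))+Vu$, the Sobolev and Hardy inequalities give
\begin{equation}\label{dt}
\|\partial_tu(t)\|_{\dot H^{-1}}\lesssim D(u(t))\lesssim|\delta(t)|.
\end{equation}

We choose $\eta<\eta_0$ small, then $R$ large, and then $\delta_1$ small. Let $I'$ be the
largest subinterval of $I$ containing $t_0$ on which $\|u(t)-W\|_{\Hd}\le\eta$. On $I'$ we
have $\|u(t)\|_{L^2(|x|\le1)}\gtrsim1$, and hence
\begin{equation}\label{lower}
\|u(t)\|_q\gtrsim1,\qquad(1+|y|)^{-1}\lesssim\kappa(u(t))\lesssim|\delta(t)|\le\delta_1.
\end{equation}
In particular $|y|\ge4R$.

\textbf{Step 1. The virial estimate.} Since $|y|\ge4R$, the last term in \eqref{virial} is
$O(\kappa^2)$. By \eqref{KP} with $b=0$ and $E_0(u)=E_W+O(\rho^2)$,
\[
K_0(u)-P(u)=-\tfrac2{d-2}\delta+O(D^2).
\]
Apply \eqref{ZA} to $u(t)$ and $g(t)$. On $I'$ we obtain
\[
|Z_R(u)|\lesssim R^2|\delta|,\qquad
\frac d{dt}Z_R(u)=-\frac4{d-2}\delta+O\big((\|W\|_{>R}+\eta+\delta_1)|\delta|\big).
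\]
We fix $\eta$ and $R$ so that the error is at most half of the main term. As $\delta$ has
constant sign,
\begin{equation}\label{int}
\int_s^t|\delta|\lesssim R^2(|\delta(s)|+|\delta(t)|)\qquad(s<t\text{ in }I').
\end{equation}

\textbf{Step 2. The soliton does not move.} By \eqref{dt} and \eqref{int},
$\|u(t)-u(t_0)\|_{\dot H^{-1}}\lesssim R^2\delta_1$ on $I'$. Since
$\la f,W\ra_{\Hd}=\la f,W^p\ra_{L^2}$ and $W^p\in\Hd$,
\[
\la g(t),W\ra_{\Hd}=\la u(t),W\ra_{\Hd}+O(\delta_1)=K_W+O(R^2\delta_1).
\]
Thus $\|g(t)-W\|_{\Hd}^2\lesssim R^2\delta_1$. If $\delta_1$ is small, then
$\|u(t)-W\|_{\Hd}\le\eta/2$ on $I'$, and so $I'=I$. Now (c) is \eqref{lower}.

\textbf{Step 3. Conclusion.} The scale of $g(t)$ is comparable to $1$, so
$\|F(g(t))\|_{\Hd}\lesssim1$. By the definition of $\alpha$ and \eqref{dt},
\[
\alpha(u(t))-\alpha(u(s))\le\la u(t)-u(s),F(g(t))\ra_{L^2}
\lesssim\Big|\int_s^t|\delta|\Big|,
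\]
and the same holds with $s$ and $t$ exchanged. By \eqref{alpha}, $|\alpha|\sim|\delta|$ on
$I$. Therefore
\[
|\delta(\tau)|\lesssim|\delta(s)|+\int_s^\tau|\delta|.
\]
Together with \eqref{int} this gives (a). Gronwall's inequality gives (b), because
$t-s\lesssim\|u\|_{S([s,t])}^q$ by \eqref{lower}.

If $\sup I=T_+$, then $T_+=\infty$ by Step~2 and Lemma~\ref{local}(ii). But then (a) says
that $|\delta|$ is integrable on $[t_0,\infty)$, which contradicts (c). The other endpoint
is treated in the same way.
\end{proof}

\section{A rigidity result}\label{S:rig}

We first exclude solutions that are compact modulo scaling alone, by a variant of the
argument in \cite{KM}.

\begin{lemma}\label{rigid}
There is no nonzero solution of \eqref{NLS} with $E_a(u)\le E_W$ and
$\sup_{[0,T_+)}\delta<0$ for which $\{\bg_{\lambda(t),0}^{-1}u(t):0\le t<T_+\}$ is
precompact in $\Hd$ for some function $\lambda$.
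\end{lemma}

\begin{proof}
Suppose that $u$ is such a solution. We have $K_a(u(t))\ge2E_a(u)>0$, so
$K_a(u(t))-P(u(t))\ge c_0>0$ by \eqref{coer}. By compactness, $\lambda$ is locally bounded
and
\[
\omega(B):=\sup_t\|u(t)\|_{>B\lambda(t)}\to0\qquad(B\to\infty).
\]
Let $\zeta\ge0$ be a smooth cutoff equal to $1$ on the unit ball. Put
$m_R(t)=\int\zeta(x/R)|u(t)|^2$. The continuity equation gives
\begin{equation}\label{mass}
|m_R'(t)|\lesssim\omega(R/\lambda(t)).
\end{equation}

Suppose that $T_+<\infty$. By Lemma~\ref{local}(ii), $\lambda(t)^2\lesssim T_+-t$. So
$u(t)\rightharpoonup0$ and $m_R(t)\to0$ as $t\to T_+$. By \eqref{mass},
$m_R(0)\lesssim T_+\,\omega(R/\sup\lambda)$. Letting $R\to\infty$ gives $u=0$, a
contradiction.

Suppose that $T_+=\infty$, and put $\ell(T)=\sup_{[0,T]}\lambda$. We claim that
$\ell(T)^2=o(T)$. We may assume that $\ell(T)\to\infty$. Fix $B$ large and put
$R=B\ell(T)$. At a time $t\le T$ with $\lambda(t)\ge\ell(T)/2$, compactness gives
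$m_R(t)\gtrsim\ell(T)^2$, uniformly in large $B$. Since $u_0\in L^{2^*}$, we have
$m_R(0)=o(R^2)$ as $R\to\infty$. By \eqref{mass},
$\limsup\ell(T)^2/T\lesssim\omega(B)$, which proves the claim.

With $B$ large and the same $R$, \eqref{virial} and \eqref{ZA} give
\[
\frac d{dt}Z_R(u)=2\big(K_a(u)-P(u)\big)+O(\omega(B))\ge c_0\quad\text{on }[0,T].
\]
Hence $c_0T\lesssim B^2\ell(T)^2=o(T)$, a contradiction.
\end{proof}

\begin{theorem}\label{threshold}
We have $E_*=E_W$, and every solution of \eqref{NLS} with data in $\cA_a(E_W)$ scatters in
both time directions.
\end{theorem}

\begin{proof}
\textbf{Step 1. Data in $\cA_a(E_*)$ scatter.} Suppose that such a solution $u$ does not
scatter forward, and let $\tau_n\to T_+$. By Proposition~\ref{PS}(ii) applied to
$u(\tau_n+\cdot)$, we have $u(\tau_n)-\bg_n\phi\to0$ along a subsequence, and the solution
of the limit equation with data $\phi$ scatters in neither direction. If the frame is
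escaping, then $\phi\in\cW$ by Theorem~\ref{free}, and so $\delta(\tau_n)\to0$. We have
shown:
\begin{quote}
$(*)$ If $\tau_n\to T_+$ and $\inf_n|\delta(\tau_n)|>0$, then a subsequence of
$\bg_{\lambda_n,0}^{-1}u(\tau_n)$ converges in $\Hd$ to a nonzero limit, for suitable
$\lambda_n$.
\end{quote}

\emph{Case 1: $\sup_{[0,T_+)}\delta<0$.} Choose $\lambda(t)$ so that the ball
$|x|\le\lambda(t)$ carries half of $\|\nabla u(t)\|_2^2$. By $(*)$ the rescaled orbit is
precompact. This contradicts Lemma~\ref{rigid}.

\emph{Case 2: $\delta(\tau_n)\to0$ for some $\tau_n\to T_+$.} By
Proposition~\ref{near}(d) with $\eps=0$, we have $|\delta|>\delta_1$ at times arbitrarily
close to $T_+$. So there are $\sigma_n<\tau_n$ with $\sigma_n\to T_+$,
$|\delta(\sigma_n)|=\delta_1$, and $|\delta|\le\delta_1$ on $[\sigma_n,\tau_n]$. Let
$g_n=e^{i\theta_n}\bg_{\mu_n,y_n}W$ be a nearest point to $u(\sigma_n)$. Then
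$\la u(\sigma_n),g_n\ra_{\Hd}\ge K_W/2$. By $(*)$ applied to $\sigma_n$, the functions
$\bg_{\lambda_n,0}^{-1}g_n$ do not tend weakly to zero, so $|y_n|/\mu_n$ is bounded along
a subsequence. By Proposition~\ref{near}(c), $|\delta(\tau_n)|$ is bounded below along
this subsequence, a contradiction.

Backward scattering follows by time reversal.

\textbf{Step 2. $E_*=E_W$.} Otherwise there are $b\in\{0,a\}$ and solutions $u_n$ of
(NLS$_b$) with data in $\cA_b(E_*+o(1))$ whose $S$-norms tend to infinity. After
translations in time, Proposition~\ref{PS}(ii) applies. It gives a solution with data in
$\cA_0(E_*)$ or $\cA_a(E_*)$ that scatters in neither direction. Since $E_*<E_W$, this
contradicts Theorem~\ref{free} or Step~1.
\end{proof}

\section{Proof of the main results}\label{S:proof}

Above the threshold the kinetic energy is not bounded a priori. The following observation
lets us apply Proposition~\ref{PS} nevertheless.

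\begin{lemma}\label{long}
Let $u_n$ solve \eqref{NLS} with $E_a(u_n)\le E_W+\eps_n^2$, where $0<\eps_n\to0$.
Suppose that $\delta(u_n(0))\le0$ and $\|u_n\|_{S([0,T_+(u_n)))}\to\infty$. Then there
are $T_n$ such that $\delta(u_n(t))\le\delta_1$ on $[0,T_n]$ and
$\|u_n\|_{S([0,T_n])}\to\infty$.
\end{lemma}

\begin{proof}
If $\delta(u_n(t))$ never reaches $\delta_1$ for $t\ge0$, take $T_n$ close to $T_+(u_n)$.
Otherwise let $T_n$ be the first time at which it does, and let $\sigma_n$ be the last
earlier time at which it equals $\eps_n$. By Proposition~\ref{near}(b),
$C_1\|u_n\|_{S([\sigma_n,T_n])}^q\ge\log\frac{\delta_1}{C_1\eps_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails for some $\kappa_0$. After a time reversal we find $u_n$ as
in Lemma~\ref{long} with $\kappa(u_n(0))\ge\kappa_0$. Since $E_*=E_W$,
Proposition~\ref{PS} gives $u_n(0)-G_n\phi\to0$. If the frame is escaping, or if
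$s_n\to\infty$, then $\kappa(G_n\phi)\to0$ by Lemma~\ref{far}(ii) or (iv). So the frame is
centered and $t_n\equiv0$. Then Proposition~\ref{PS}(i) contradicts
Theorem~\ref{threshold}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{above}]
Take $\delta_*=\delta_1$. We first claim that there are $\eps_*>0$ and $L<\infty$ such
that, if $E_a(u)\le E_W+\eps_*^2$ and $\delta(\tau)\le-\delta_1$, then
\begin{equation}\label{onepass}
\min\big\{\|u\|_{S((T_-,\tau])},\ \|u\|_{S([\tau,T_+))}\big\}\le L.
\end{equation}
If not, apply Lemma~\ref{long} in both directions to a sequence of counterexamples, and
then Proposition~\ref{PS}(ii). This gives $\phi\in\cA_c(E_W)$ with
$K_c(\phi)\le K_W-\delta_1$ whose solution scatters in neither direction. That contradicts
Theorem~\ref{free} if $c=0$, and Theorem~\ref{threshold} if $c=a$.

(i) The case $\eps=0$ is Theorem~\ref{threshold}. Let $\eps>0$ and $C_*>2C_1$, and let $I$
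be the component of $\{\delta<-\eps\}$ that contains $t_0$. Suppose that
$\delta>-\delta_1$ on $I$. By Proposition~\ref{near}(d), both endpoints of $I$ lie in the
lifespan, and $\delta=-\eps$ there. Then (a) gives $|\delta(t_0)|\le2C_1\eps$, a
contradiction. So $\delta\le-\delta_1$ somewhere, and \eqref{onepass} applies.

(ii) In case (S) we have $P(u(t))\to0$ and $K_a(u(t))\to2E_a(u)<K_W$. In case (T),
$P(u(t))$ and $K_a(u(t))$ stay within $O(C_*\eps)$ of $K_W$. So the alternatives exclude
each other once $\eps_*$ is small.

Assume that neither (S) nor (U) holds. Then $\|u\|_{S([\tau,T_+))}=\infty$ for all $\tau$,
and $\|u\|_{S((T_-,\tau])}>L$ for $\tau$ close to $T_+$. By \eqref{onepass},
$|\delta|<\delta_1$ near $T_+$. By Proposition~\ref{near}(d), it follows that $\eps>0$ and
that $|\delta|<\eps$ at times arbitrarily close to $T_+$. Every late component of
$\{|\delta|>\eps\}$ therefore has $|\delta|=\eps$ at both ends, and
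$|\delta|\le2C_1\eps$ on it by (a). Lemma~\ref{var} now gives (T), with $C_*$ large
enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We use a shooting argument. There are $e_0>0$ and a nonzero Schwartz function $\cY$ such
that $e^{e_0t}\cY$ and $e^{-e_0t}\overline\cY$ solve the linearized equation
\begin{equation}\label{lin}
i\partial_tv+\Delta v+W^{p-1}(p\re v+i\im v)=0;
\end{equation}
see \cite{DM,LZ,CFR}. This equation conserves $Q$, so $Q(\cY)=0$. If $\cY\perp_{\Hd}W$,
then $\cY\in\mathcal T$ by \eqref{Qcoer}. That is impossible, since $\mathcal T$ consists
of stationary solutions of \eqref{lin}. So we may normalize $\la\cY,W\ra_{\Hd}=1$. The
solution of \eqref{lin} with data $\varphi=\cY-2\overline\cY$ then satisfies
\[
\la v(t),W\ra_{\Hd}=e^{e_0t}-2e^{-e_0t}.
\]

\textbf{Step 1. The data.} For small $\beta>0$, choose $y$ so large that
$V=a|x+y|^{-2}$ satisfies $\|V^{1/2}W\|_2+\|V^{1/2}\varphi\|_2\le\beta^2$. We work with
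the translated equation, whose potential is $V$, and with the data
\[
f_s=(1-s)(W+\beta\varphi),\qquad0\le s\le M\beta.
\]
For fixed $M$ and $\beta\to0$,
\[
\delta(f_s)=-2\beta-2sK_W+O(\beta^2)<0,\qquad
E_a(f_s)=E_W+Q(\beta\varphi-sW)+o(\beta^2).
\]
Since $Q(W)<0$, we can fix $M$ so that $E_a(f_{M\beta})<E_W$. Then we fix $C_0$ so that,
with $\eps'=C_0\beta$, we have $E_a(f_s)\le E_W+\eps'^{\,2}$ and $|\delta(f_s)|<\eps'$ for
all $s$.

Let $U^\pm$ be the set of $s$ for which the solution has a time $t\ge0$ with
$\pm\delta(t)>\delta_1$ and $\mp\delta<\delta_1$ on $[0,t]$. These two sets are disjoint,
and they are relatively open by Lemma~\ref{local}(iii). By Proposition~\ref{near}(d) with
$\eps=0$, we have $M\beta\in U^-$.

Suppose that $|\delta|$ reaches $3C_1\eps'$, and let $t_1$ be the first such time. By
Proposition~\ref{near}(a), after $t_1$ it cannot return to $\eps'$ before exceeding
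$\delta_1$. By (d), it does exceed $\delta_1$. Hence $s\in U^\pm$, where $\pm$ is the sign
of $\delta(t_1)$.

\textbf{Step 2. $0\in U^+$.} Fix $T$ with $e^{e_0T}-2e^{-e_0T}>3C_1C_0$. Let $u$ be the
solution with data $f_0$, and put $w=u-W$. Then $w\in C_tH^1\cap C^1_tH^{-1}$ and
\[
i\partial_tw=(-\Delta+V)w+VW-\big(F(W+w)-F(W)\big).
\]
As long as $\|w\|_{\Hd}$ is small, conservation of energy and this equation give
\[
\|\nabla w\|_2^2+\kappa(u)^2\lesssim\beta^2+\|w\|_2^2,\qquad
\frac d{dt}\|w\|_2^2\lesssim\beta^2+\|w\|_2^2.
\]
Here we used that $W$ is bounded, so that the terms of order two and higher in $w$ are
$O(|w|^2+|w|^{2^*})$. By Gronwall's inequality and Lemma~\ref{local}(ii), for small
$\beta$ the solution exists on $[0,T]$ and satisfies
$\|w\|_{H^1}+\kappa(u)\lesssim_T\beta$ there.

As $\beta\to0$ we have $|y|\to\infty$, so $Vu/\beta\to0$ in distributions. Thus every weak
limit of $w/\beta$ solves \eqref{lin} with data $\varphi$, and it equals $v$ by
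uniqueness. Consequently
\[
\delta(t)=2\la w(t),W\ra_{\Hd}+O_T(\beta^2)
=2\beta\big(e^{e_0t}-2e^{-e_0t}+o(1)\big)\quad\text{on }[0,T].
\]
In particular $\delta(T)>3C_1\eps'$, so $t_1<T$. Since $|\delta|<\delta_1$ on $[0,T]$, the
sign of $\delta$ does not change on $[t_1,T]$. So $\delta(t_1)>0$ and $0\in U^+$.

\textbf{Step 3. Conclusion.} By connectedness, some $s$ lies in neither $U^+$ nor $U^-$.
For this $s$, Step~1 gives $|\delta|<3C_1\eps'$ on $[0,T_+)$. By Lemma~\ref{var},
$D(u(t))\lesssim\beta$ there. So $P(u(t))$ does not tend to zero, and $u$ does not scatter
forward. By Theorem~\ref{main}, $E_a(f_s)>E_W$. It remains to take $\beta\ll\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We have $\delta(t)>0$ throughout the lifespan, so (S) fails. Theorem~\ref{above}(ii) with
$\eps=0$ then gives (U).

By \eqref{KP}, $P(u)\ge K_W+\frac d{d-2}\delta$. Hence \eqref{Sob} gives
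\[
K_W+\delta-\kappa(u)^2=K_0(u)\ge K_W\Big(1+\frac{d\,\delta}{(d-2)K_W}\Big)^{\frac{d-2}d}
\ge K_W+\delta-C\delta^2.
\]
Thus $\kappa(u(t))\lesssim\delta(t)$ for all $t$.

Now let $|x|u_0\in L^2$. Then $u_0\in L^2$, the mass is conserved, and
$\mathcal V(t)=\||x|u(t)\|_2^2$ satisfies Glassey's identity
$\mathcal V''=8(K_a(u)-P(u))$; see \cite{KMVZZ2}. By the Cauchy--Schwarz inequality,
$a\|u_0\|_2^4\le\mathcal V\kappa(u)^2$. With \eqref{KP} we obtain
\[
\mathcal V''\le-\tfrac{16}{d-2}\delta\le-c_0\mathcal V^{-1/2}
\]
for some $c_0>0$. Suppose that $T_+=\infty$. By concavity $\mathcal V(t)\lesssim1+t$, so
the last inequality gives $\mathcal V'(t)\to-\infty$. This contradicts $\mathcal V\ge0$.
Time reversal shows that $T_-$ is finite as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of solutions
to critical nonlinear wave equations}, Amer. J. Math. 121 (1999).

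\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct.
Anal. 100 (1991).

\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz
estimates for Schr\"odinger equations with critical singularities}, Trans. Amer. Math.
Soc. 370 (2018).

\bibitem{Bo} J. Bourgain, \emph{Global wellposedness of defocusing critical nonlinear
Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999).

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
\emph{Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential}, J. Funct. Anal. 203 (2003).

\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold solutions for the
nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 38 (2022).

\bibitem{CaW} T. Cazenave and F. Weissler, \emph{The Cauchy problem for the critical
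nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990).

\bibitem{CW} M. Chen and H. Wang, \emph{Dynamics of subcritical threshold solutions for
the three-dimensional energy-critical NLS}, arXiv:2611.09185.

\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the focusing, cubic
Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{DLR} T. Duyckaerts, O. Landoulsi and S. Roudenko, \emph{Threshold solutions in
the focusing 3D cubic NLS equation outside a strictly convex obstacle}, J. Funct. Anal.
282 (2022).

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for
energy-critical NLS}, Geom. Funct. Anal. 18 (2009).

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev
pr\'ecis\'ees}, S\'eminaire EDP, \'Ecole Polytechnique, 1996--1997.

\bibitem{HI} M. Hamano and M. Ikeda, \emph{Scattering and blow-up dichotomy of the
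energy-critical nonlinear Schr\"odinger equation with the inverse-square potential},
arXiv:2302.05401.

\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up
for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case},
Invent. Math. 166 (2006).

\bibitem{KMVZZ1} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, \emph{Sobolev spaces
adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018).

\bibitem{KMVZZ2} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, \emph{The
energy-critical NLS with inverse-square potential}, Discrete Contin. Dyn. Syst. 37 (2017).

\bibitem{KV} R. Killip and M. Visan, \emph{The focusing energy-critical nonlinear
Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. 132 (2010).

\bibitem{LZ} D. Li and X. Zhang, \emph{Dynamics for the energy critical nonlinear
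Schr\"odinger equation in high dimensions}, J. Funct. Anal. 256 (2009).

\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of
variations. The limit case, part 1}, Rev. Mat. Iberoam. 1 (1985).

\bibitem{MMMZ} Z. Ma, C. Miao, J. Murphy and J. Zheng, \emph{Dynamics of subcritical
threshold solutions for the 4d energy-critical NLS}, arXiv:2508.02608.

\bibitem{MMYZZ} Z. Ma, C. Miao, K. Yang, X. Zhang and J. Zheng, \emph{Threshold and
below-threshold dynamics for the energy-critical NLS: the higher-kinetic-energy regime},
arXiv:2610.22447.

\bibitem{MSYZ} Z. Ma, Y. Song, K. Yang and X. Zhang, \emph{Threshold scattering for the
energy-critical NLS with a repulsive inverse-square potential}, arXiv:2604.15362.

\bibitem{MMZ} C. Miao, J. Murphy and J. Zheng, \emph{Threshold scattering for the focusing
NLS with a repulsive potential}, Indiana Univ. Math. J. 72 (2023).

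\bibitem{NR} K. Nakanishi and T. Roy, \emph{Global dynamics above the ground state for the
energy-critical Schr\"odinger equation with radial data}, arXiv:1510.04479.

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Global dynamics above the ground state
energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations 44
(2012).

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic
equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990).

\bibitem{SZ5} Q. Su and Z. Zhao, \emph{Dynamics of subcritical threshold solutions for
energy-critical NLS}, Dyn. Partial Differ. Equ. 20 (2023); arXiv:1811.07239.

\bibitem{SZ3} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the
three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{Y20} K. Yang, \emph{Scattering of the energy-critical NLS with inverse square
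potential}, J. Math. Anal. Appl. 487 (2020).

\bibitem{Y21} K. Yang, \emph{Scattering of the focusing energy-critical NLS with inverse
square potential in the radial case}, Commun. Pure Appl. Anal. 20 (2021).

\bibitem{YZ} K. Yang and X. Zhang, \emph{Scattering of the focusing energy-critical NLS
with inverse square potential}, Discrete Contin. Dyn. Syst. 43 (2023).

\end{thebibliography}

\end{document}
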